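\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\g}{\mathfrak{g}}

\title{A short proof of the characterization of\\ cutting sequences in regular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smillie and Ulcigrai proved that the closure of the set of cutting sequences of the regular octagon, or of any regular $2n$-gon, consists of the infinitely coherent words. We give a short elementary proof, which is the same for every $n$. We code trajectories by $2n$ letters instead of $n$, which amounts to passing to the double polygon. The transition diagrams then become paths, sandwiched letters become turning points, and the closure is simply the set of infinitely derivable words. Coherence turns out to mean that the derived sequence of a lift to the double polygon is admissible. The renormalization step reduces to one identity between isometries of the line.
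\end{abstract}

\section{Introduction}

In this paper we give a new proof of the theorem of Smillie and Ulcigrai \cite{SU} which describes the symbolic sequences of linear trajectories in regular polygons with an even number of sides. The problem is recalled in \S\ref{problemsec}. For the square it leads to the Sturmian sequences of Morse and Hedlund \cite{MH}, which can be recognized by repeating an operation called derivation (see Series \cite{Se}). Smillie and Ulcigrai found the corresponding operation for the octagon: keep the letters whose two neighbours are equal. They showed that here it is not enough for a word to be infinitely derivable, and that the missing condition is one which they named coherence. Their proof follows an affine automorphism of the surface through several auxiliary diagrams and inverts derivation by means of tables of interpolating words. It is written for the octagon and sketched for $2n$-gons.

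Davis extended the derivation rule to double polygons with an odd number of sides \cite{D13}, and later proved it for a larger class of surfaces by working one cylinder at a time \cite{D14}. Davis, Pasquinelli and Ulcigrai \cite{DPU} described the closure of the set of cutting sequences by substitutions for the Bouw--M\"oller surfaces, a family which contains the double polygons. The hexagon is treated in \cite{Pa}, and Ferenczi \cite{Fe} obtains a related coding from a different induction. The work closest in spirit to ours is that of Davis, Fuchs and Tabachnikov \cite{DFT} on periodic orbits of the double pentagon. There the transition diagrams are paths, and derivation is undone by filling in the vertices met along a path.

Our proof has two parts. We first show that on the double of \emph{any} regular polygon infinite derivability alone characterizes the closure (Theorem \ref{doublethm}). We then show that a word in a $2n$-gon is coherent exactly when the derived sequence of its lift to the double polygon is admissible (Proposition \ref{cohprop}). We have not found either statement in the literature. The zigzag of diagonals and the involution $\gamma$ of \S\ref{renormsec} come from \cite{SU}, as does the idea of shortening a finite word by derivation. No result of the papers above is used, and the proof needs no affine automorphism, figure or table.

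We illustrate the idea on the octagon in \S\ref{warmupsec} and state the results in \S\ref{resultssec}. The two parts of the proof occupy \S\ref{renormsec} and \S\ref{cohsec}. In \S\ref{complsec} we add, as consequences, the description of the closure by generation operators and the recognition of directions.

\subsection{Cutting sequences: definition and problem}\label{problemsec}

Let $P$ be a regular $N$-gon, $N\ge3$, inscribed in the unit circle, with a horizontal bottom side. Number the sides counterclockwise by $\Z/N$, the bottom side being $0$.

Suppose that $N=2n$ with $n\ge 3$, and glue opposite sides by translations. A \emph{linear trajectory} is a straight line on the resulting surface; we consider only those which never meet a vertex. Give the side $a$ the label $a \bmod n$. The \emph{cutting sequence} of a trajectory is the word in $(\Z/n)^{\Z}$ formed by the labels of the sides it crosses. For the octagon our labels $0,1,2,3$ are the letters $A,D,C,B$ of \cite{SU}.

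The problem is to describe the closure of the set of cutting sequences in the product topology. All the sets of words we consider are shift invariant, so we pay no attention to the position of the origin in a word.

\subsection{The octagon with eight letters}\label{warmupsec}

For directions between $0$ and $\pi/8$, the letters that can follow one another in the octagon are the neighbours in the graph $A-D-B-C$ with a loop at $C$. This graph is obtained by folding in half the path
\[
0-1-7-2-6-3-5-4
\]
on the eight sides, along which two neighbours always add up to $0$ or $1$ modulo $8$. The other sectors of directions give the other pairs of consecutive sums. A walk on a path is determined by the places where it turns back, and these are the letters kept by derivation. So with eight letters derivation loses no information.

\begin{ex}
The word with period $ADBCCCBDBCCBDBCCBDBCBD$ is shown in \cite{SU} to be infinitely derivable but not coherent. It lifts to the walk with period
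\[
\mathbf{0}\,1\,7\,2\,\mathbf{6}\,2\,7\,\mathbf{1}\,7\,2\,6\,3\,\mathbf{5}\,3\,6\,2\,7\,\mathbf{1}\,7\,\mathbf{2}\,7\,1 ,
\]
whose turning points are in bold. The sums of consecutive turning points are $6,7,6,6,3,2$. Modulo $4$ they take only two consecutive values, but modulo $8$ they do not. With eight letters, the word is ruled out by a single derivation.
\end{ex}

\section{Definitions and main results}\label{resultssec}

\subsection{Diagrams and derivation}

\paragraph{Sectors and symmetries.}
Put $\varphi=\pi/N$. Directions are angles modulo $\pi$. The \emph{sectors} are the open intervals $\Sigma_i=(i\varphi,(i+1)\varphi)$, $0\le i<N$, and a direction is \emph{generic} if it lies in one of them. Let $\nu_i$ be the symmetry of $P$ which acts on the sides by
\[
\nu_{2l}(a)=a-l,\qquad \nu_{2l+1}(a)=l+1-a .
\]
It takes $\Sigma_i$ to $\Sigma_0$. When $N=2n$ we write $\pi_i$ for the permutation it induces on $\Z/n$.

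\paragraph{Transition diagrams.}
Let $\ZZ_i$ be the graph on $\Z/N$ in which two distinct sides $a,b$ are adjacent when $a+b\equiv i$ or $i+1 \pmod N$. The symmetries of $P$ permute these graphs, and $\nu_i$ takes $\ZZ_i$ to $\ZZ_0$. The graph $\ZZ_0$ is the path
\[
0,\ 1,\ -1,\ 2,\ -2,\ \dots
\]
through all the sides. The \emph{rank} of a side is its position on this path, counted from $0$ to $N-1$.

When $N=2n$, let $\DD_i$ be the image of $\ZZ_i$ modulo $n$. This is the transition diagram of \cite{SU}: by Lemmas \ref{zigzaglemma} and \ref{liftlemma} below, its edges are the pairs of consecutive labels that occur for directions in $\Sigma_i$. A word in $\Z/n$ is \emph{admissible in diagram $i$} if it is a walk on $\DD_i$. A word in $\Z/N$ is \emph{admissible} if it is a walk on some $\ZZ_i$.

\begin{defn}[Derivation]
A letter of a word is \emph{$x$-sandwiched} if the letters just before and just after it are both $x$, and \emph{sandwiched} if this holds for some $x$. The \emph{derived word} $w'$ of a finite or bi-infinite word $w$ is the sequence of its sandwiched letters. A bi-infinite word $W$ in $\Z/N$ is \emph{infinitely derivable} if $W,W',W'',\dots$ are all admissible.
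\end{defn}

The sandwiched letters of a walk on $\ZZ_0$ are its \emph{turning points}: the \emph{peaks}, where the rank has a local maximum, and the \emph{valleys}, where it has a local minimum. Between consecutive turning points the rank is strictly monotone. In particular, the derived word of a bi-infinite admissible word is bi-infinite. Derivation commutes with permutations of the letters.

\subsection{Characterization of the closure via coherence}

Let $N=2n$. The following definitions are those of \cite[\S2.4 and \S6.3]{SU}, where our letter $1-j$ is called $L_j$. Represent the letters by $x\in\{1,\dots,n\}$. For $0\le l<n$, a word satisfies the \emph{rule $G_l$} if each of its sandwiched letters $x$ is
\[
(-x)\text{-sandwiched when } x\le l,\qquad (1-x)\text{-sandwiched when } x>l .
\]
In the octagon, $G_0$ says that $A,B,C,D$ can only be sandwiched by $D,C,B,A$ respectively. For $G_1$, $G_2$ and $G_3$ the last list becomes $D,C,B,B$, then $D,C,C,B$, then $D,D,C,B$.

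\begin{defn}[Coherence]\label{cohdef}
Let $0\le i<2n$ and $1\le j<2n$. A word $w\in(\Z/n)^{\Z}$ is \emph{coherent with respect to $(i,j)$} if $w$ is admissible in diagram $i$, the word $\pi_i w$ satisfies $G_{\lfloor j/2\rfloor}$, and $(\pi_i w)'$ is admissible in diagram $j$.

It is \emph{infinitely coherent} if there are indices $s_0,s_1,\dots$, with $s_k\neq0$ for $k\ge1$, such that each of the words
\begin{equation}\label{wk}
w^{(0)}=w,\qquad w^{(k+1)}=(\pi_{s_k}w^{(k)})'
\end{equation}
has the property that $w^{(k)}$ is coherent with respect to $(s_k,s_{k+1})$.
\end{defn}

In \cite{SU} it is also required that all the successive derived words of $w$ be admissible in some diagram. This is automatic, since the $\pi_i$ permute the diagrams.

\begin{thm}[Smillie--Ulcigrai]\label{mainthm}
For every $n\ge3$, a word lies in the closure of the set of cutting sequences of the regular $2n$-gon if and only if it is infinitely coherent.
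\end{thm}

The proof is completed in \S\ref{mainproofsec}.

\subsection{Characterization of the closure for the double polygon}

Here $N\ge3$ may be even or odd.

\begin{defn}[Realized words]
A word $u=u_0\dots u_m$ in $\Z/N$, with $m\ge1$, is \emph{realized in direction $\theta$} if there are chords $\sigma_1,\dots,\sigma_m$ of $P$, all in direction $\theta$, such that:
\begin{itemize}
\item $\sigma_t$ joins interior points of the two distinct sides $u_{t-1}$ and $u_t$;
\item for $0<t<m$, the ends of $\sigma_t$ and $\sigma_{t+1}$ on the side $u_t$ are symmetric about the midpoint of that side.
\end{itemize}
A bi-infinite word which is realized by a bi-infinite chain of chords is a \emph{folded cutting sequence}.
\end{defn}

These are the cutting sequences of the double polygon, in which each side of $P$ is glued by a translation to the corresponding side of $-P$; we have only drawn the chords of $-P$ in $P$ by a half-turn.

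\begin{thm}\label{doublethm}
A word in $(\Z/N)^{\Z}$ lies in the closure of the set of folded cutting sequences if and only if it is infinitely derivable.
\end{thm}

Theorem \ref{doublethm} is proved in \S\ref{doubleproofsec}.

\section{Derivation and renormalization}\label{renormsec}

\subsection{Realized words}

\begin{lemma}\label{finitelemma}
Every realized finite word is realized in a generic direction. A bi-infinite word lies in the closure of the set of folded cutting sequences if and only if all its finite subwords are realized.
\end{lemma}

\begin{proof}
The chords end transversally at interior points of sides. So a finite chain survives any small change of its direction and starting point, which proves the first claim. In a fixed generic direction only countably many starting points lead to a vertex, forwards or backwards. Hence every realized word occurs in a folded cutting sequence, and the second claim follows.
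\end{proof}

\paragraph{The zigzag.}
From here to the end of \S\ref{keysec} \emph{we name each side by its rank}, so that $\ZZ_0$ is the path $0,1,\dots,N-1$. List the vertices of $P$ from the bottom, alternately on the right and on the left: $V_0,V_1,\dots,V_{N-1}$ have polar angles $-\pi/2+\varphi$, $-\pi/2-\varphi$, $-\pi/2+3\varphi$, $-\pi/2-3\varphi,\dots$. Put $V_{-1}=V_0$ and $V_N=V_{N-1}$. Then the side of rank $k$ is $[V_{k-1},V_{k+1}]$, and
\begin{equation}\label{zigzag}
V_k-V_{k-1}=2\sin(k\varphi)\,e_{k\bmod 2}\quad(0\le k\le N),
\end{equation}
where $e_0=(\cos\varphi,\sin\varphi)$ and $e_1=(-1,0)$.

Fix $\theta\in\Sigma_0$. A chord in direction $\theta$ is determined by its \emph{level}, the value on it of the linear form $\ell(x,y)=y\cos\theta-x\sin\theta$. Put
\[
h_k=\ell(V_k),\qquad I_k=(h_{k-1},h_k),\qquad r_k(y)=h_{k-1}+h_{k+1}-y .
\]
For a walk $u_0\dots u_m$ on $\ZZ_0$ we write $k_t=\max(u_{t-1},u_t)$.

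\begin{lemma}\label{zigzaglemma}
A word $u$ is realized in the direction $\theta\in\Sigma_0$ if and only if it is a walk on $\ZZ_0$ and there are numbers $y_t\in I_{k_t}$, $1\le t\le m$, with $y_{t+1}=r_{u_t}(y_t)$ for $0<t<m$.
\end{lemma}

\begin{proof}
Since $\ell(e_0)$ and $\ell(e_1)$ are positive, (\ref{zigzag}) gives $h_0<\dots<h_{N-1}$. The side $k$ covers the levels from $h_{k-1}$ to $h_{k+1}$. So a chord which avoids the vertices has its level in some $I_k$, and it then joins the sides $k-1$ and $k$. The symmetry of the side $k$ about its midpoint acts on levels by $r_k$.
\end{proof}

\subsection{Renormalization of realized words}\label{keysec}

Let $\gamma$ be the linear involution with $\gamma e_0=e_0$ and $\gamma e_1=-e_1$. It fixes the two endpoints of $\Sigma_0$, and it exchanges $\Sigma_0$ with the complement of $\overline{\Sigma}_0$.

\begin{prop}[Renormalization]\label{keyprop}
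Let $\theta\in\Sigma_0$ and let $u=u_0\dots u_m$ be a walk on $\ZZ_0$.
\begin{itemize}
\item[(i)] If $u$ is realized in direction $\theta$ and $u'$ has at least two letters, then $u'$ is realized in direction $\gamma\theta$.
\item[(ii)] If $u_0\,u'\,u_m$ is realized in direction $\gamma\theta$, then $u$ is realized in direction $\theta$.
\end{itemize}
\end{prop}

\begin{proof}
We measure the levels of chords in direction $\gamma\theta$ by the form $\ell\circ\gamma$. Put $g_k=\ell(\gamma V_k)$ and $r^*_k(z)=g_{k-1}+g_{k+1}-z$, and let $J_k$ be the open interval between $g_{k-1}$ and $g_k$. By (\ref{zigzag}),
\[
g_k-g_{k-1}=(-1)^k(h_k-h_{k-1}).
\]
So for $0\le k\le N$ there is an isometry $\psi_k$ of $\R$, of slope $(-1)^{k+1}$, with $\psi_k(h_{k-1})=g_k$ and $\psi_k(h_k)=g_{k-1}$. It maps $I_k$ onto $J_k$. We have
\begin{equation}\label{identity}
\psi_k\circ r_k=\psi_{k+1}=r_k^*\circ\psi_k\qquad(0\le k<N).
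\end{equation}
Indeed, the three maps have the same slope, the first two send $h_{k+1}$ to $g_k$, and the last two send $h_k$ to $g_{k+1}$. Since $r_k$ and $r_k^*$ are involutions, (\ref{identity}) remains true when $\psi_k$ and $\psi_{k+1}$ are interchanged.

Now make the substitution $z_t=\psi_{k_t}(y_t)$ in Lemma \ref{zigzaglemma}. If $u_t=k$, then $k_t$ and $k_{t+1}$ belong to $\{k,k+1\}$, and they are equal exactly when $u_t$ is sandwiched. By (\ref{identity}), therefore, $u$ is realized in direction $\theta$ if and only if there are numbers $z_t$ with
\begin{equation}\label{zsystem}
z_t\in J_{k_t},\qquad
z_{t+1}=\begin{cases} r^*_{u_t}(z_t)&\text{if $u_t$ is sandwiched,}\\ z_t&\text{otherwise.}\end{cases}
\end{equation}

(i) Assume (\ref{zsystem}) and let $u_t=k$ be sandwiched. The numbers $z_t$ and $z_{t+1}$ are symmetric about the midpoint of $g_{k-1}$ and $g_{k+1}$. They both lie in $J_k$ or both in $J_{k+1}$, so they are strictly on the same side of $g_{k-1}$ or of $g_{k+1}$. These two facts force them to lie strictly between $g_{k-1}$ and $g_{k+1}$. Hence the lines at levels $z_t$ and $z_{t+1}$ cross the side $k$ at interior points, symmetric about its midpoint. From one sandwiched letter to the next $z_t$ is constant, so the line at that level gives a chord joining these two sides. These chords realize $u'$.

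(ii) The realization of $u_0u'u_m$ has one chord for each maximal monotone run of $u$. Define $z_t$, along each run, to be the level of its chord. Then the recursion in (\ref{zsystem}) holds. Consider a run with ends $a<b$, in either order; its indices $k_t$ are the $k$ with $a<k\le b$. The segment $[V_{k-1},V_k]$ separates the sides of rank less than $k$ from the others, or is itself the first or the last side. So for $a<k\le b$ the chord from $a$ to $b$ meets this segment transversally at an interior point, and its level lies in $J_k$. Thus (\ref{zsystem}) holds.
\end{proof}

\subsection{The closure for the double polygon}\label{doubleproofsec}

\begin{proof}[Proof of Theorem \ref{doublethm}]
By Lemma \ref{finitelemma}, the closure is the set $X$ of words all of whose finite subwords are realized. Both $X$ and the set of infinitely derivable words are invariant under the symmetries of $P$.

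Let $W\in X$. Each subword $W_{-m}\dots W_m$ is realized in some sector, and one sector occurs for infinitely many $m$. By symmetry we may assume that it is $\Sigma_0$. Then $W$ is a walk on $\ZZ_0$ by Lemma \ref{zigzaglemma}, and $W'\in X$ by Proposition \ref{keyprop}(i). Repeating the argument, we see that $W$ is infinitely derivable.

Conversely, we show by induction on its length that every finite subword $u$ of every infinitely derivable word $W$ is realized. We may assume that $W$ is a walk on $\ZZ_0$. If all the interior letters of $u$ are sandwiched, then $u=abab\dots$, and $u$ is realized by going back and forth along the chord which joins the midpoints of $a$ and $b$. This includes the words of length two.

Otherwise, extend $u$ inside $W$, as little as possible, to a word $U=U_0\dots U_M$ whose first and last letters are turning points of $W$. Then $U'=u'$, so $v=U_0U'U_M$ is a subword of $W'$ which is shorter than $u$. By induction and Lemma \ref{finitelemma}, $v$ is realized in a generic direction $\theta^*$. Since some interior letter of $U$ is not a turning point, $v$ has two consecutive letters which are not adjacent in $\ZZ_0$. So $\theta^*\notin\Sigma_0$ by Lemma \ref{zigzaglemma}, and hence $\gamma\theta^*\in\Sigma_0$. By Proposition \ref{keyprop}(ii), $U$ is realized in direction $\gamma\theta^*$, and so is $u$.
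\end{proof}

\section{Coherence and characterization of the closure}\label{cohsec}

From now on $N=2n$, and the sides are again named by $\Z/2n$. The \emph{projection} of a word in $\Z/2n$ is its reduction modulo $n$.

\subsection{Lifting to the double polygon}

\begin{lemma}\label{liftlemma}
\begin{itemize}
\item[(i)] The cutting sequences in a given direction are the projections of the folded cutting sequences in that direction.
\item[(ii)] A word admissible in diagram $i$ is the projection of exactly two walks on $\ZZ_i$, which differ by the half-turn $a\mapsto a+n$.
\item[(iii)] For walks on $\ZZ_i$, projection commutes with derivation.
\end{itemize}
\end{lemma}

\begin{proof}
A linear trajectory is a sequence of parallel chords $\sigma_t$ such that, if $\sigma_t$ ends at a point $p$ of a side with midpoint $q$, then $\sigma_{t+1}$ starts at $p-2q$. Replacing $\sigma_t$ by $(-1)^t\sigma_t$ turns this rule into $p\mapsto 2q-p$ and does not change the labels. The operation is reversible, which proves (i). The half-turn is an automorphism of $\ZZ_i$, and the two possible neighbours $i-a$ and $i+1-a$ of a side $a$ are distinct modulo $n$. This gives (ii) and (iii).
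\end{proof}

\subsection{Coherence as admissibility}

Fix $1\le j<2n$ and put $l=\lfloor j/2\rfloor$. The set $H=\{l+1,\dots,l+n\}\subset\Z/2n$ contains one side from each opposite pair.

\begin{lemma}\label{halflemma}
Each edge of $\ZZ_j$ has exactly one end in $H$, and this is the end of higher rank.
\end{lemma}

\begin{proof}
Place the sides on the circle $\R/2n\Z$. The rank increases with the distance from the point $1/4$. The ends of an edge are mirror images under $a\mapsto c-a$, where $c$ is $j$ or $j+1$. So one of them lies in the open arc $(c/2,c/2+n)$ and the other in $(c/2-n,c/2)$. As $l\le c/2\le l+1$, the first is in $H$ and the second is not. As $1\le c\le 2n$, the point $1/4$ lies in the second arc, and so is nearer to the second end.
\end{proof}

\begin{prop}\label{cohprop}
Let $W$ be a bi-infinite walk on $\ZZ_0$, with projection $w$. Then $w$ is coherent with respect to $(0,j)$ if and only if $W'$ is a walk on $\ZZ_j$.
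\end{prop}

\begin{proof}
Let $1\le x\le n$. In $\ZZ_0$ the side $x$ has the lower neighbour $1-x$ and, if $x<n$, the upper neighbour $-x$. The half-turn reverses the path $\ZZ_0$. So a $(1-x)$-sandwiched letter $x$ of $w$ comes from a peak at $x$ or a valley at $x+n$, while a $(-x)$-sandwiched one comes from a valley at $x$ or a peak at $x+n$. Since $x\in H$ exactly when $x>l$, we obtain:
\begin{equation}\label{peaks}
w\text{ satisfies }G_l\iff\text{all peaks and no valleys of $W$ lie in }H.
\end{equation}
Of two consecutive letters of $W'$, the one of higher rank is a peak of $W$ and the other is a valley.

If $W'$ is a walk on $\ZZ_j$, then $w$ satisfies $G_l$ by Lemma \ref{halflemma} and (\ref{peaks}), and $w'$ is admissible in diagram $j$ by Lemma \ref{liftlemma}(iii). So $w$ is coherent.

Conversely, let $w$ be coherent and let $a,b$ be consecutive letters of $W'$. Since $w'$ is admissible in diagram $j$, the side $a$ is adjacent in $\ZZ_j$ to $b$ or to $b+n$. By (\ref{peaks}), exactly one of $a,b$ is in $H$, so $a$ and $b+n$ are both in $H$ or both outside it. By Lemma \ref{halflemma} they are not adjacent. Hence $a$ is adjacent to $b$.
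\end{proof}

\subsection{Proof of the characterization}\label{mainproofsec}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Projection is a continuous map of compact spaces, so it commutes with taking closures. By Lemma \ref{liftlemma}(i) and Theorem \ref{doublethm}, the closure of the set of cutting sequences thus consists of the projections of the infinitely derivable words. We show that these are the infinitely coherent words. Given $W$ and indices $s_k$, put
\[
W^{(0)}=W,\qquad W^{(k+1)}=(\nu_{s_k}W^{(k)})'.
\]
Up to a symmetry of $P$, the word $W^{(k)}$ is the $k$th derived word of $W$.

Let $w$ be infinitely coherent with indices $s_k$, and lift it to a walk $W$ on $\ZZ_{s_0}$. Applying Proposition \ref{cohprop} to $\nu_{s_k}W^{(k)}$, we find by induction that $W^{(k)}$ is a walk on $\ZZ_{s_k}$ which projects to $w^{(k)}$. So $W$ is infinitely derivable.

Conversely, let $W$ be infinitely derivable, and choose $s_0,s_1,\dots$ in turn so that $W^{(k)}$ is a walk on $\ZZ_{s_k}$. For $k\ge1$ we can take $s_k\ne0$. Indeed, if a word and its derived word are both walks on $\ZZ_0$, then every letter is a turning point. The word then uses a single edge, and this edge also belongs to $\ZZ_1$ or to $\ZZ_{2n-1}$. By Proposition \ref{cohprop}, the projection of $W$ is infinitely coherent with these indices.
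\end{proof}

\section{Generation and direction recognition}\label{complsec}

We close by deducing two companion results of \cite{SU}. They play no part in the proof above.

\subsection{Generation operators}

\begin{lemma}\label{genlemma}
Let $v$ be a bi-infinite word admissible in diagram $j\neq0$. There is exactly one word $w$ which is coherent with respect to $(0,j)$ and has $w'=v$. To obtain it, lift $v$ to a walk $V$ on $\ZZ_j$, join consecutive letters of $V$ along the path $\ZZ_0$, and project.
\end{lemma}

\begin{proof}
By Lemma \ref{halflemma} the rank alternately rises and falls along $V$. So the walk $W$ obtained by joining its letters has $W'=V$, and Proposition \ref{cohprop} applies. By the same proposition, any other solution lifts to a walk on $\ZZ_0$ whose derived word is one of the two lifts of $v$ to $\ZZ_j$. After a half-turn this lift is $V$, and a walk on a path is determined by its turning points.
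\end{proof}

Write $\g_j^0v$ for this word and put $\g_j^i=\pi_i^{-1}\g_j^0$. These are the generation operators of \cite{SU}, whose interpolating words are chosen so as to have the property in the lemma. The recipe is the one given in \cite{DFT} for periodic orbits of the double pentagon.

\begin{ex}
In the octagon, $CDBA$ lifts to the walk $2\,1\,3\,0$ on $\ZZ_3$. Joining its letters along $\ZZ_0$ gives $\mathbf{2}\,7\,\mathbf{1}\,7\,2\,6\,\mathbf{3}\,6\,2\,7\,1\,\mathbf{0}$, which projects to $\mathbf{C}\,B\,\mathbf{D}\,BCC\,\mathbf{B}\,CCBD\,\mathbf{A}$.
\end{ex}

\begin{cor}
Let $\mathscr{A}_j$ be the set of bi-infinite words admissible in diagram $j$. The closure of the set of cutting sequences is
\[
\bigcap_{k\ge1}\ \bigcup_{\substack{0\le s_0<2n\\ 1\le s_1,\dots,s_k<2n}}
\g_{s_1}^{s_0}\,\g_{s_2}^{s_1}\cdots\g_{s_k}^{s_{k-1}}(\mathscr{A}_{s_k}).
\]
\end{cor}

\begin{proof}
By Lemma \ref{genlemma}, $w$ lies in the set indexed by $s_0,\dots,s_k$ exactly when the first $k$ coherence conditions of Definition \ref{cohdef} hold. For a given $w$, the finite sequences with this property form a finitely branching tree. By K\H{o}nig's lemma it has an infinite branch if and only if it has vertices at every depth. Now apply Theorem \ref{mainthm}.
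\end{proof}

\subsection{Direction recognition}

The Farey map of \cite{SU} is the continuous map of directions given by $F(\theta)=\gamma\nu_i\theta$ on $\overline{\Sigma}_i$. In this subsection only, we use one outside result, a consequence of the Veech dichotomy \cite{Ve}: a linear trajectory in the regular $2n$-gon is either periodic or dense.

\begin{thm}[Smillie--Ulcigrai]
Let $w$ be a non-periodic cutting sequence in direction $\theta$. There is a unique sequence $(s_k)$ such that each word $w^{(k)}$ in (\ref{wk}) is admissible in diagram $s_k$. Moreover, $\theta$ is the only direction with $F^k(\theta)\in\overline{\Sigma}_{s_k}$ for all $k$.
\end{thm}

\begin{proof}
A chord in direction $c\varphi$, $c\in\Z$, joins some side $a$ to its mirror image $c-a$, so such directions give periodic words. Hence $\theta$ lies in a sector $\Sigma_i$. The trajectory is dense, so $w$ uses every edge of $\DD_i$. The diagrams are isomorphic and pairwise distinct: the sums of adjacent labels determine $i$ modulo $n$, and $\DD_i$ and $\DD_{i+n}$ have their loops at different letters. Thus $s_0=i$ is forced. The proof of Proposition \ref{keyprop}(i) applies unchanged to bi-infinite words, so $w^{(1)}$ is a cutting sequence in direction $F(\theta)$. It is not periodic, because a walk on a path with a periodic sequence of turning points is periodic. By induction, every $s_k$ is determined, $F^k(\theta)\in\Sigma_{s_k}$, and $s_k\neq0$ for $k\ge1$.

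We have $|\det\gamma|=1$, and $\gamma$ shortens every vector with direction in $\Sigma_0$. So $F$ maps each $\overline{\Sigma}_i$ homeomorphically onto $[\varphi,\pi]$ and strictly increases the lengths of arcs. Among the pairs of directions whose iterates lie in a common sequence of closed sectors, with non-zero indices after the first, choose by compactness a pair at maximal distance. Its image is another such pair, so this distance is $0$.
\end{proof}

\end{document}
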